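\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\i}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\Ran}{{\rm Ran}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\title[A short proof of the resonance expansion]{A short proof of the resonance expansion\\ of the propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum system whose embedded eigenvalues dissolve, wholly or in part, under a small perturbation. K\"onenberg and Merkli showed that the propagator is a sum of bound state terms, damped resonance terms and a remainder which is $O(1/t)$ uniformly in the coupling. We give a short proof of their theorem under the same hypotheses. The Feshbach matrix is replaced by its tangent at one real energy. An algebraic identity shows that the resulting error in the resolvent has uniformly bounded variation, and Fourier inversion gives the expansion. Unstable and partially stable eigenvalues are covered by the same computation.
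\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{General setup}

We work in the setting of \cite{KM}. The operators $L_0$, $I$ and
\[
L=L_0+\Delta I,\qquad \Delta\in{\mathbb R},\quad |\Delta|\le\Delta_0,
\]
are self-adjoint on a Hilbert space $\mathcal H$, whose scalar product is linear in the second argument. The spectrum of $L_0$ is absolutely continuous apart from finitely many embedded eigenvalues $e$. Their eigenprojections $P_e$ have finite rank $m_e$ and map into the domain of $I$.

For small $\Delta\ne0$, each $e$ is of one of two types. It is {\em unstable} if $L$ has no eigenvalue near $e$. It is {\em partially stable} if $L$ has exactly one eigenvalue $E_e$ near $e$, which is simple and tends to $e$ as $\Delta\to0$. The eigenprojection of $E_e$ is called $\Pi_{E_e}$, and $L$ has no further eigenvalues.

For $z$ in the open lower half plane ${\mathbb C}_-$, put
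\[
R_z=(L-z)^{-1},\qquad R_z^{P_e}=(P_e^\perp LP_e^\perp-z)^{-1}P_e^\perp .
\]
The hypotheses of \cite{KM} are the following.

\begin{itemize}
\item[{\bf (A1)}] $P_eIP_e=0$ for every $e$.

\item[{\bf (A2)}] (Limiting absorption.) There are a dense set $\D\subset\mathcal H$, containing every $\Ran IP_e$, and a number $\alpha>0$, such that for $\phi,\psi\in\D$,
\begin{align*}
\big|\tfrac{d^k}{dz^k}\scalprod{\phi}{R_z^{P_e}\psi}\big|&\le C(\phi,\psi), && z\in S_e,\quad k=0,1,2,3,\\
\big|\tfrac{d^k}{dz^k}\scalprod{\phi}{R_z\psi}\big|&\le C(\phi,\psi), && z\in S_\infty,\quad k=0,1.
\end{align*}
Here $S_e=\{z\in{\mathbb C}_-:|\Re z-e|\le\alpha\}$, $S_\infty={\mathbb C}_-\setminus\bigcup_eS_e$, and $C(\phi,\psi)$ does not depend on $z$ or $\Delta$.

\item[{\bf (A3)}] $\frac{d}{d\Delta}P_eIR_z^{P_e}IP_e$ is bounded uniformly in $z\in S_e$ and $|\Delta|\le\Delta_0$.

\item[{\bf (A4)}] (Fermi Golden Rule.) Each level shift operator
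\[
\Lambda_e=-P_eIP_e^\perp(L_0-e+\i0_+)^{-1}IP_e,
\]
acting on $\Ran P_e$, has simple eigenvalues $\lambda_{e,0},\ldots,\lambda_{e,m_e-1}$. They all have positive imaginary part, except that $\lambda_{e,0}$ is real when $e$ is partially stable.
\end{itemize}

Passing to its span, we take $\D$ to be a subspace. Let $P_{e,j}$ be the spectral projection of $\Lambda_e$ for $\lambda_{e,j}$, and let $\J$ be the set of pairs $(e,j)$ with $\Im\lambda_{e,j}>0$. Both $a\prec b$ and $a=O(b)$ mean that the norm of $a$ is at most $C|b|$. The constant $C$ may depend on the vectors $\phi,\psi$ if these occur in $a$, but never on $\Delta$, $t$ or $z$.

\begin{thm}[Resonance expansion, {\cite[Theorem 1.1]{KM}}]
\label{main}
Assume {\rm (A1)--(A4)}. There is a $c>0$ such that for $0<|\Delta|<c$ one can find numbers $a_{e,j}$ and operators $\Pi'_{e,j}$, $(e,j)\in\J$, defined as forms on $\D$, with
\begin{equation}
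\label{data}
a_{e,j}=\lambda_{e,j}+O(\Delta),\qquad
\scalprod{\phi}{\Pi'_{e,j}\psi}=\scalprod{\phi}{P_{e,j}\psi}+O(\Delta)
\end{equation}
for $\phi,\psi\in\D$, and with the following property. If $\phi,\psi,L\phi,L\psi\in\D$ and $t>0$, then
\begin{equation}
\label{expansion}
\begin{split}
\scalprod{\phi}{\e^{\i tL}\psi}={}&\sum_{e\ \text{\rm partially stable}}\e^{\i tE_e}\scalprod{\phi}{\Pi_{E_e}\psi}\\
&+\sum_{(e,j)\in\J}\e^{\i t(e+\Delta^2a_{e,j})}\scalprod{\phi}{\Pi'_{e,j}\psi}+R(t),
\end{split}
\end{equation}
where $R(t)\prec 1/t$.
\end{thm}

\noindent{\bf Remarks and discussion.}

\smallskip
1. The $a_{e,j}$ and $\Pi'_{e,j}$ are read off from an explicit $m_e\times m_e$ matrix, see \eqref{NK} and \eqref{cj}. The particular ones constructed in \cite{KM} differ from them by $O(\Delta^2)$, and \eqref{expansion} holds for those as well (Appendix \ref{appA}).

2. The $\Pi'_{e,j}$ of \cite{KM} contain the boundary value $R^{P_e}_{e-\i0_+}$, so they too are forms on $\D$. We show in Appendix \ref{appA} that the $\Pi'_{e,j}$ can also be chosen to be bounded operators of rank one, but that the estimate in \eqref{data} cannot in general hold in operator norm.

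3. The bound on $R(t)$ involves $C(\phi,L\psi)$ and $C(L\phi,L\psi)$. For fixed $\phi,\psi$, this introduces no dependence on $\Delta$. Indeed, $L\phi$ is affine in $\Delta$. If it lies in $\D$ for more than one value of $\Delta$, then it is a combination, with bounded coefficients, of two fixed vectors of $\D$. The same goes for $L\psi$.

\subsection{History, relation to other work}

Exponential decay laws for perturbed embedded eigenvalues were obtained by spectral deformation in \cite{Hu}, from limiting absorption in \cite{Or}, and by time-dependent methods in \cite{SW,MS,CS}. Degenerate eigenvalues are treated in \cite{JN}. Theorem \ref{main} allows a degenerate eigenvalue to leave a bound state behind, and it requires no localization in energy. Both features are needed for the spin-boson model studied in \cite{KM}. Merkli \cite{Me} later modified the method to obtain a different statement, in which the error is $O(|\Delta|^{1/4})$ uniformly in time. The only earlier proof of Theorem \ref{main} known to us is the one in \cite{KM}.

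From \cite{KM} we retain the use of the Feshbach map near each $e$, the passage to the derivative of the resolvent, and the use of $L\phi,L\psi$ to gain decay at large energies. The idea of replacing the Feshbach function by a Taylor polynomial, and of bounding derivatives of the error in $L^1$, comes from Cattaneo, Graf and Hunziker \cite{CGH}. The first order polynomial is used by Bourget, Cort\'es, del R\'io and Fern\'andez \cite{BCRF}. The decay laws of these two papers concern the energy-localized survival amplitude of a simple, unstable eigenvalue. The factor $W$ below has a scalar precursor in the work of Costin and Soffer \cite{CS}, where a quotient $p/(p+\gamma)$ serves as a bounded multiplier of Laplace transforms.

What we add is the identity \eqref{key}, taken at the surviving eigenvalue and read in the algebra of functions of bounded variation. The argument of \cite{KM} diagonalizes a $z$-dependent matrix and controls three derivatives of its eigenvalues and eigenprojections. It then estimates the singular terms one by one, differently for real and for complex poles, and closes a contour around each pole. The identity \eqref{key} replaces these steps. We diagonalize one constant matrix for each $e$, and the only singular integral to be evaluated is that of a Lorentzian. No result of the papers cited above is used in the proof.

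\subsection{Outline of the proof of Theorem \ref{main}}

Put
\[
f(z)=\scalprod{\phi}{R_z\psi}.
\]
Under the Laplace transform, a term $b\,\e^{\i t\mu}$ in \eqref{expansion} corresponds to a term $b/(\mu-z)$ in $f$. The bound $R(t)\prec1/t$ follows once we know that $f$, with these poles subtracted, has uniformly bounded variation on horizontal lines just below the real axis.

Near $e$, the singularities of $f$ come from the inverse of a matrix $\F(z)$. Let $E=E_e$ if $e$ is partially stable and $E=e$ otherwise, and let $G(z)$ be the inverse of the tangent of $\F$ at $E$. The poles of $G$ are the ones we subtract. In the difference, $G$ occurs only through the product $W(z)=(z-E)G(z)$. The factor $z-E$ cancels the real pole, if there is one. The other poles have distance $O(\Delta^2)$ from $E$ and height of order $\Delta^2$. Hence $W$ has bounded variation, uniformly in $\Delta$.

\section{Proof of Theorem \ref{main}}
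\label{proof}

Fix $e$ and write $P=P_e$, $V=IP$. For $\phi,\psi\in\D$ and $z\in{\mathbb C}_-$, define
\begin{equation}
\label{defs}
\begin{aligned}
A(z)&=-V^*R_z^PV, & \F(z)&=e-z+\Delta^2A(z),\\
u(z)&=\scalprod{\phi}{(P-\Delta R_z^PV)\,\cdot\,}, \qquad & v(z)&=(P-\Delta V^*R_z^P)\psi,
\end{aligned}
\end{equation}
and $r(z)=\scalprod{\phi}{R_z^P\psi}$. We regard $A$ and $\F$ as matrices on $\Ran P$, $u$ as a row and $v$ as a column. The Feshbach formula, derived in Appendix \ref{appB}, states that $\F(z)$ is invertible and
\begin{equation}
\label{fesh}
f(z)=r(z)+u(z)\F(z)^{-1}v(z).
\end{equation}
By (A2), the functions $A,u,v,r$ and their first three derivatives are $O(1)$ on the convex set $S_e$. So these functions and their first two derivatives have Lipschitz extensions to $\overline{S_e}$. By (A3), $A(e)=\Lambda_e+O(\Delta)$.

As above, $E=E_e$ if $e$ is partially stable and $E=e$ if $e$ is unstable. We take $\Delta\ne0$ small, so that $|E-e|<\alpha$. None of the smallness conditions on $\Delta$ will involve $\phi$ or $\psi$. Since $\F'(E)=-1+O(\Delta^2)$, we can define
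\begin{equation}
\label{NK}
N=-\F'(E)^{-1}=1+O(\Delta^2),\qquad K=E+N\F(E).
\end{equation}
The tangent of $\F$ at $E$ is then
\begin{equation}
\label{tangent}
\F(E)+(z-E)\F'(E)=N^{-1}(K-z).
\end{equation}

\begin{lem}
\label{poles}
We have $E=e+O(\Delta^2)$ and $K=\sum_{j=0}^{m_e-1}z_jQ_j$, with spectral projections $Q_j=P_{e,j}+O(\Delta)$ and eigenvalues
\[
z_j=e+\Delta^2a_{e,j},\qquad a_{e,j}=\lambda_{e,j}+O(\Delta).
\]
If $e$ is partially stable, then $z_0=E$.
\end{lem}

\begin{proof}
If $e$ is partially stable, the spectral theorem gives
\begin{equation}
\label{atom}
\scalprod{\phi}{\Pi_{E}\psi}=\lim_{w\downarrow0}\,\i w\,f(E-\i w).
\end{equation}
Were $\F(E)$ invertible, this limit would vanish for all $\phi,\psi\in\D$ by \eqref{fesh}, contradicting $\Pi_E\neq0$. So $\F(E)$ is singular. It follows that $|E-e|\le\Delta^2\|A(E)\|\prec\Delta^2$, and that $E$ is an eigenvalue of $K$.

For either type of $e$ we now have $\F(E)=O(\Delta^2)$, hence $K=E+\F(E)+O(\Delta^4)=e+\Delta^2A(E)+O(\Delta^4)$. Thus
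\begin{equation}
\label{Kexp}
\Delta^{-2}(K-e)=A(e)+O(\Delta^2)=\Lambda_e+O(\Delta).
\end{equation}
A simple eigenvalue of a matrix and its spectral projection depend analytically on the matrix \cite[Chapter II]{Ka}. This gives the expansions of $z_j$ and $Q_j$. By (A4), $\Im z_j>0$ for $j\ge1$, so the real eigenvalue $E$ in the partially stable case must be $z_0$.
\end{proof}

The inverse of \eqref{tangent} is $G(z)=\sum_j(z_j-z)^{-1}Q_jN$. Our approximation to $f$ near $e$ is the rational function
\begin{equation}
\label{cj}
g_e(z)=u(E)G(z)v(E)=\sum_{j=0}^{m_e-1}\frac{c_j}{z_j-z},\qquad c_j=u(E)Q_jNv(E).
\end{equation}
Each $c_j$ is a sesquilinear form in $\phi,\psi\in\D$. For $(e,j)\in\J$ we define $\scalprod{\phi}{\Pi'_{e,j}\psi}=c_j$. Since $u(E)=\scalprod{\phi}{P\,\cdot\,}+O(\Delta)$ and $v(E)=P\psi+O(\Delta)$, Lemma \ref{poles} yields \eqref{data}.

\subsection{Estimates near an eigenvalue $e$}

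Let $0<w\le1$. All constants below are independent of $w$. For a scalar or matrix valued $C^1$ function $X$ on the segment $\Gamma=\{x-\i w:|x-e|\le\alpha\}$, put
\[
\|X\|_\Gamma=\sup_\Gamma\|X\|+\int_\Gamma\|X'\|\,dx.
\]
The product rule gives $\|XY\|_\Gamma\le\|X\|_\Gamma\|Y\|_\Gamma$. If $\|X\|_\Gamma\le1/2$, the Neumann series gives $\|(1+X)^{-1}\|_\Gamma\le2$.

\begin{prop}
\label{near}
We have $\|f-g_e\|_\Gamma\prec1$. If $e$ is partially stable, then $c_0=\scalprod{\phi}{\Pi_E\psi}$.
\end{prop}

\begin{proof}
Put $\zeta=z-E$ and
\[
W(z)=\zeta G(z)=\sum_j\Big(\frac{z_j-E}{z_j-z}-1\Big)Q_jN.
\]
A term with $z_j=E$ is constant. For every other term, Lemma \ref{poles} and (A4) give $|z_j-E|\prec\Delta^2\prec\Im z_j$, while
\[
\sup_\Gamma\frac1{|z_j-z|}+\int_\Gamma\frac{dx}{|z_j-z|^2}\le\frac{1+\pi}{\Im z_j}.
\]
Therefore $\|W\|_\Gamma\prec1$.

Next, Taylor's formula at $E$ reads
\[
\F=G^{-1}+\zeta^2B,\qquad u=u(E)+\zeta u_1,\qquad v=v(E)+\zeta v_1,
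\]
where
\[
B(z)=\Delta^2\int_0^1(1-s)A''(E+s\zeta)\,ds,\qquad u_1(z)=\int_0^1u'(E+s\zeta)\,ds,
\]
and $v_1$ is defined like $u_1$. Differentiating once under the integral sign and using (A2), we see that $\|B\|_\Gamma\prec\Delta^2$. Likewise $u_1$ and $v_1$, as well as $r,u,v,\zeta$, are $O(1)$ in the norm $\|\cdot\|_\Gamma$. In particular, $\|\zeta WB\|_\Gamma\le1/2$ for small $\Delta$.

From $\F=G^{-1}(1+\zeta WB)$ we get $\F^{-1}=G-(1+\zeta WB)^{-1}WBW$. Inserting this into \eqref{fesh} gives
\begin{equation}
\label{key}
f-g_e=r+u_1Wv+u(E)Wv_1-u\,(1+\zeta WB)^{-1}WBW\,v.
\end{equation}
Every factor on the right is $O(1)$ in the norm $\|\cdot\|_\Gamma$. This proves the first claim.

In particular, $(f-g_e)(E-\i w)$ stays bounded as $w\downarrow0$. If $e$ is partially stable, then $\i w\,g_e(E-\i w)\to c_0$, and the second claim follows from \eqref{atom}.
\end{proof}

\subsection{Estimates away from the eigenvalues}

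From now on, $L\phi,L\psi\in\D$, and we write $z_{e,j}$, $c_{e,j}$ for $z_j$, $c_j$.

\begin{prop}
\label{global}
The function $h=f-\sum_eg_e$ satisfies
\[
\int_{\mathbb R}|h'(x-\i w)|\,dx\prec1,\qquad 0<w\le1.
\]
\end{prop}

\begin{proof}
Let $z=x-\i w$. Since $f'(z)=\scalprod{\phi}{R_z^2\psi}$ and $zR_z=LR_z-1$,
\[
z^2f'(z)=\tfrac{d}{dz}\scalprod{L\phi}{R_zL\psi}-2\scalprod{\phi}{R_zL\psi}+\scalprod{\phi}{\psi}.
\]
By (A2), both $f'$ and $z^2f'$ are $O(1)$ on $S_\infty$. So $f'(z)\prec(1+x^2)^{-1}$ there.

Fix $\rho\in(0,\alpha]$ such that distinct eigenvalues of $L_0$ are at least $2\rho$ apart. For small $\Delta$ we have $|z_{e,j}-e|\le\rho/2$, and hence $g_e'(z)\prec(1+x^2)^{-1}$ whenever $|x-e|\ge\rho$.

Given $x$, let $e$ be an eigenvalue nearest to $x$. All other eigenvalues are at distance at least $\rho$ from $x$. Therefore
\[
|h'(z)|\prec\frac1{1+x^2}+
\begin{cases}
|(f-g_e)'(z)|&\text{if }|x-e|\le\alpha,\\
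0&\text{otherwise.}
\end{cases}
\]
Now integrate over $x$ and use Proposition \ref{near}.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{poles} and Proposition \ref{near}, the remainder in \eqref{expansion} is
\[
R(t)=\scalprod{\phi}{\e^{\i tL}\psi}-\sum_{e,j}c_{e,j}\,\e^{\i tz_{e,j}}.
\]
It is bounded and continuous for $t\ge0$. We have $\int_0^\infty t\,\e^{\i t(\mu-z)}dt=-(\mu-z)^{-2}$ if $\Im\mu\ge0>\Im z$. Together with the spectral theorem, this gives
\[
h'(x-\i w)=-\int_0^\infty\e^{-\i tx}\,t\,\e^{-wt}R(t)\,dt.
\]
The function $t\,\e^{-wt}R(t)$, extended by zero to $t<0$, is continuous and integrable. Fourier inversion and Proposition \ref{global} show that
\[
t\,\e^{-wt}|R(t)|\le\frac1{2\pi}\int_{\mathbb R}|h'(x-\i w)|\,dx\prec1.
\]
Letting $w\downarrow0$, we obtain $R(t)\prec1/t$. This proves Theorem \ref{main}.\qed

\appendix

\section{Other choices of the resonance data}
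\label{appA}

This appendix justifies Remarks 1 and 2. It is not needed for Theorem \ref{main}.

\begin{lem}
\label{freedom}
Theorem \ref{main} remains true if $a_{e,j}$ and $\scalprod{\phi}{\Pi'_{e,j}\psi}$ are changed by $O(\Delta^2)$.
\end{lem}

\begin{proof}
For small $\Delta$, the old and the new exponents have imaginary parts at least some fixed $\gamma>0$. With $s=\Delta^2t$, the change in each term of \eqref{expansion} is therefore
\[
\prec(\Delta^2+\Delta^4t)\,\e^{-\gamma\Delta^2t}=t^{-1}(s+s^2)\,\e^{-\gamma s}\prec1/t.\qedhere
\]
\end{proof}

\subsection{The data of K\"onenberg and Merkli}
In \cite[Section 3]{KM}, the exponents are the eigenvalues of $A(e)$. The coefficients are $u(e)\widehat Q_jv(e)$, where the $\widehat Q_j$ are the spectral projections of $A(e)$. By \eqref{NK}, \eqref{Kexp} and $E-e=O(\Delta^2)$, they differ from ours by $O(\Delta^2)$, and Lemma \ref{freedom} applies.

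\subsection{Bounded operators}
Take $z_*=E-\i|\Delta|$ and consider the rank one operator
\[
\Pi''_{e,j}=(P-\Delta R^P_{z_*}V)\,Q_jN\,(P-\Delta V^*R^P_{z_*}).
\]
Since $u',v'=O(\Delta)$ on $S_e$, we have $\scalprod{\phi}{\Pi''_{e,j}\psi}=u(z_*)Q_jNv(z_*)=c_j+O(\Delta^2)$. So Theorem \ref{main} holds with $\Pi''_{e,j}$ in place of $\Pi'_{e,j}$. Moreover,
\[
\|R^P_{z_*}V\|^2=\|V^*R^P_{z_*}\|^2=|\Delta|^{-1}\|\Im A(z_*)\|\prec|\Delta|^{-1},
\]
so that $\|\Pi''_{e,j}-P_{e,j}\|\prec|\Delta|^{1/2}$.

\subsection{The estimate \eqref{data} cannot be taken in norm}
Let $\mathcal H={\mathbb C}\Omega\oplus L^2({\mathbb R})$, $L_0=0\oplus x$ and $I=|\eta\rangle\langle\Omega|+|\Omega\rangle\langle\eta|$, with $\eta(x)=\e^{-x^2}$. Let $\D$ be spanned by $\Omega$ and the Schwartz functions. Here $R_z^P=(x-z)^{-1}$ does not depend on $\Delta$, and $\Lambda_0=\i\pi$. For real $y$ we have $\Im\F(y)=\pi\Delta^2\eta(y)^2$, so $L$ has no eigenvalues for $\Delta\neq0$, by the argument following \eqref{atom}. Conditions (A1)--(A4) hold, the bound on $S_\infty$ being a consequence of \eqref{fesh}. For a Schwartz function $\psi$, formula \eqref{cj} gives
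\[
\scalprod{\Omega}{\Pi'_{0,0}\psi}=-\Delta\,\ell(\psi)+O(\Delta^2),\qquad \ell(\psi)=\int_{\mathbb R}\frac{\eta(x)\psi(x)}{x+\i0_+}\,dx.
\]
Suppose \eqref{expansion} also held with an exponent $\i\pi+O(\Delta)$ and an operator $\widetilde\Pi$ satisfying $\|\widetilde\Pi-P_{0,0}\|\le C|\Delta|$. Comparing the two expansions at $t=\Delta^{-2}$ would give $\scalprod{\Omega}{\widetilde\Pi\psi}=-\Delta\,\ell(\psi)+O(\Delta^2)$. Letting $\Delta\to0$, we would get $|\ell(\psi)|\le C\|\psi\|$. This is false, since $\eta(x)/x$ is not square integrable.

\section{The Feshbach formula}
\label{appB}

We include the standard derivation of \eqref{fesh}. By (A1), $PV=0$ and $LP=eP+\Delta V$. Thus the self-adjoint operator $L-\Delta(V+V^*)$ commutes with $P$, and its part $P^\perp LP^\perp$ in $\Ran P^\perp$ is self-adjoint. For $\psi\in\mathcal H$ and $\chi=R_z\psi$, the two components of $(L-z)\chi=\psi$ are
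\[
(e-z)P\chi+\Delta V^*P^\perp\chi=P\psi,\qquad P^\perp\chi=R_z^P(\psi-\Delta VP\chi).
\]
Substituting the second equation into the first gives $\F(z)P\chi=v(z)$. For $\psi\in\Ran P$ we have $v(z)=\psi$, so the matrix $\F(z)$ is onto, hence invertible. Consequently
\[
\chi=R_z^P\psi+(P-\Delta R_z^PV)\,\F(z)^{-1}v(z),
\]
and taking the scalar product with $\phi$ gives \eqref{fesh}.

\end{document}
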